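\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ms}{M^{\star}}
\newcommand{\rs}{r^{\star}}

\title{Size-Independent Global Guarantees for the Nonconvex\\ Burer--Monteiro Factorization via Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

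\begin{abstract}
The Burer--Monteiro approach minimizes a convex function $\phi$ of an $n\times n$ positive semidefinite matrix by local optimization over an $n\times r$ factor. Its general guarantees require either a search rank $r$ that grows with $n$, or a bounded global condition number, which problems on large networks do not have. We show that sparsity can replace both. If $\phi$ depends only on the diagonal and on the edges of a graph of maximum degree $\Delta$, then every local minimum is at least as good as every matrix $M\succeq\eta\Diag(M)$, where $\eta=(\Delta+1)^2/r$. The function may be nonsmooth and may encode constraints, no constraint qualification or genericity is needed, and the order $\Delta^2/r$ is optimal. In particular, for a strictly feasible semidefinite program with sparse constraints and any cost, every local minimum has relative error $O(1/r)$, with a constant that depends only on the degree and the feasibility margin. For recovery problems of true rank $\rs$, we prove an exact guarantee that involves only a \emph{local} condition number $\kappa$: no spurious second-order points exist once $r\ge175\kappa^2\rs$, whatever the size or connectivity of the network. This order is also optimal. As applications, power system state estimation and ptychography have benign landscapes at a search rank independent of the size of the problem.
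\end{abstract}

\section{Introduction}

Let $\phi$ be a convex function on the $n\times n$ real symmetric or complex Hermitian matrices. We allow the value $+\infty$, so that the problem
\begin{equation}
\text{minimize}\quad\phi(M)\quad\text{over}\quad M\succeq0\tag{P}\label{P}
\end{equation}
includes every semidefinite program. For large $n$, it is common to follow Burer and Monteiro~\cite{BM} and apply a local algorithm to
\begin{equation}
\text{minimize}\quad f(X)=\phi(XX^H)\quad\text{over } n\times r \text{ matrices } X.\tag{BM}\label{BM}
\end{equation}
The savings are greatest when the search rank $r$ does not grow with $n$. The risk is that the algorithm stops at a \emph{spurious} local minimum, whose value is worse than the optimum of \eqref{P}.

Two kinds of general guarantee are known. For generic smooth semidefinite programs with $m$ constraints, it suffices to take $r\approx\sqrt{2m}$~\cite{BVB}, and this cannot be improved~\cite{WW}. For an $L$-smooth and $\mu$-strongly convex $\phi$ whose minimizer has rank $\rs$, Zhang~\cite{Zhang} proved the sharp threshold $r>\frac14(L/\mu-1)^2\rs$. He asked whether some further structure could control the landscape better than the condition number does. He also named structured sparsity, semidefinite programs, and nonsmooth losses as settings in need of such a theory.

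Neither guarantee gives a bounded search rank on a large sparse network. The number of constraints grows with $n$, and $\phi$ is not strongly convex, because it ignores most entries of $M$. Restricting strong convexity to low-rank matrices does not help. For instance, observe the diagonal of the all-ones matrix and its entries along a cycle. The factor with rows $(\cos\frac{2\pi i}{n},\sin\frac{2\pi i}{n})$ has squared error of order $n^2$, but only $O(n^{-3})$ of this error is observed.

\subsection{Main results}

We show that the sparsity responsible for this poor conditioning is itself a structure that controls the landscape. Given a graph $\cG$ on $\{1,\dots,n\}$, call $\phi$ \emph{$\cG$-sparse} if $\phi(M)$ depends only on the diagonal of $M$ and on the entries $M_{ij}$ with $ij\in\cG$. A local minimum is understood to have finite value. A \emph{second-order point} satisfies $\nabla f(X)=0$ and $\nabla^2f(X)\succeq0$.

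\begin{theorem}[Sparsity]\label{thm:main}
Let $\Delta\ge2$.
\begin{itemize}
\item (Sufficiency) Let $\cG$ have maximum degree at most $\Delta$, and let $\phi$ be closed, convex, and $\cG$-sparse. If $\eta=(\Delta+1)^2/r<1$, then every local minimum $X$ of \eqref{BM} satisfies
\[
f(X)\le\inf\{\phi(M):M\succeq\eta\Diag(M)\}.
\]
If $\phi$ is twice differentiable, then so does every second-order point.
\item (Necessity) There is an absolute constant $c>0$ with the following property. For all $r\ge\Delta\ge4$, there exist a graph $\cG$ of maximum degree at most $\Delta$ and a twice-differentiable, convex, $\cG$-sparse $\phi$ such that $f$ has a spurious local minimum, although \eqref{P} has a minimizer $M\succeq\eta'\Diag(M)$ with $\eta'=\min\{\frac12,c\Delta^2/r\}$.
\end{itemize}
\end{theorem}

Any $M\succeq0$ enters the comparison set once its off-diagonal entries are multiplied by $1-\eta$. So nonconvexity costs no more than shrinking every correlation by this factor. Neither the order $n$ nor any measure of conditioning of $\phi$ enters $\eta$. If some minimizer satisfies $M\succeq\eta_0\Diag(M)$, then a search rank $r>(\Delta+1)^2/\eta_0$ removes every spurious local minimum, and this order is optimal.

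For a semidefinite program, only the constraints need to be sparse.

\begin{corollary}[Semidefinite programs]\label{cor:sdp}
Let $\cF=\{M\succeq0:\cA(M)\in\mathcal K\}$ be compact, where $\mathcal K$ is closed and convex, and the linear map $\cA$ is $\cG$-sparse for a graph of maximum degree at most $\Delta$, with $\Delta\ge2$. Suppose that some $M_0\in\cF$ and $\eta_0\in(0,1]$ satisfy $M_0\succeq\eta_0\Diag(M)$ for all $M\in\cF$. Let $C$ be any cost matrix, and let $v_{\min},v_{\max}$ be the extreme values of $\ip CM$ on $\cF$. If $r>(\Delta+1)^2/\eta_0$, then every local minimum of $\ip C{XX^H}$ subject to $XX^H\in\cF$ has value at most
\begin{equation}\label{eq:sdp}
v_{\min}+\frac{(\Delta+1)^2}{\eta_0\,r}\,(v_{\max}-v_{\min}).
\end{equation}
When $\mathcal K=\{b\}$, the same bound holds for the penalized objective $\ip C{XX^H}+\frac\beta2\|\cA(XX^H)-b\|^2$ at each of its second-order points, for every $\beta>0$.
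\end{corollary}

Sparsity alone cannot give an exact guarantee for a \emph{low-rank} minimizer. Example~\ref{ex:tree} has bounded degree, a rank-one minimizer, and a spurious local minimum at $r>n/5$. Our second theorem restores exactness by adding a condition number that is measured locally.

Partition the indices into $p$ \emph{cells} of size at most $s$. Write $X_i$ for the rows of $X$ in cell $i$, and $E_{ij}$ for the blocks of a matrix $E$. Let $W$ be any symmetric nonnegative $p\times p$ matrix whose support is a connected graph, with $W_{ii}>0$ and $W_{ii}\ge\sum_{j\ne i}W_{ij}$. Define
\[
\|E\|_W^2=\sum_{i,j=1}^pW_{ij}\|E_{ij}\|_F^2.
\]
Let $\Ms=ZZ^H$, where $Z$ is $n\times\rs$ and
\begin{equation}\label{eq:normal}
Z_i^HZ_i=I\quad\text{for every cell }i.
\end{equation}
Whenever each block $\Ms_{ii}$ has rank $\rs$, this normalization is obtained by a block-diagonal change of variables, which preserves second-order points. We say that a twice continuously differentiable $\phi$ has \emph{local condition number} $\kappa=L/\mu$ if, for all $M\succeq0$ and all Hermitian $F$,
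\begin{equation}\label{eq:local}
0\le\nabla^2\phi(M)[F,F]\le L\|F\|_W^2,\qquad
\ip{\nabla\phi(M)-\nabla\phi(\Ms)}{M-\Ms}\ge\mu\|M-\Ms\|_W^2 .
\end{equation}

\begin{theorem}[Local conditioning]\label{thm:local}
Let $r\ge\rs\ge1$ and $\bar s=\min\{r,s\}$.
\begin{itemize}
\item (Sufficiency) Suppose that \eqref{eq:normal} and \eqref{eq:local} hold, and that $\nabla\phi(\Ms)=0$. If
\begin{equation}\label{eq:gamma}
\gamma:=r-\kappa\,\bigl(15\rs+12\sqrt{\rs\bar s}\,\bigr)>0,
\end{equation}
then $X$ is a second-order point if and only if $XX^H=\Ms$. Each of the conditions $r\ge175\kappa^2\rs$ and $r>27\kappa\sqrt{\rs s}$ implies \eqref{eq:gamma}.
\item (Necessity) If $s\ge\rs$ and $r$ is a multiple of $s$, then some quadratic $\phi$ satisfies \eqref{eq:normal}, \eqref{eq:local}, and $\nabla\phi(\Ms)=0$ with $\kappa\le21r/\sqrt{\rs s}$, while $f$ has a second-order point with $XX^H\ne\Ms$.
\end{itemize}
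\end{theorem}

The rank threshold is therefore of order $\min\{\kappa^2\rs,\kappa\sqrt{\rs s}\}$. It does not depend on the number of cells, on the degrees or spectral gap of $W$, or on the spread of the weights. For a fixed partition and $\Ms$, the local condition number of a sum is no worse than that of its worst term. This gives the following form of the theorem.

\begin{corollary}[Overlapping patches]\label{cor:patch}
Let $\phi(M)=\sum_c\phi_c(M_{cc})$, where each patch $c$ is a union of at most $\ell$ cells, with $\ell\ge2$, and the patches connect all the cells. Suppose that each $\phi_c$ is twice continuously differentiable, $\mu_c$-strongly convex, and $\kappa_0\mu_c$-smooth, with $\nabla\phi_c(\Ms_{cc})=0$. Suppose that each $\Ms_{ii}$ has rank $\rs$, and that within each patch the nonzero eigenvalues of these blocks differ by a factor of at most $\tau$. Then the sufficient condition in Theorem~\ref{thm:local} applies with $\kappa=(\ell-1)\tau^2\kappa_0$.
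\end{corollary}

The constants in both theorems are not optimized. Theorem~\ref{thm:local} concerns recovery problems, in which $\nabla\phi(\Ms)$ is zero or small, so it does not contain the theorem of \cite{Zhang}. Its requirement that each cell see the full rank cannot be dropped (Example~\ref{ex:zero}).

\subsection{Algorithmic implications}

An algorithm returns only an approximate second-order point, and data are noisy. Both guarantees degrade linearly in these errors.

\begin{proposition}[Approximate second-order points]\label{prop:approx}
Let $\phi$ be twice differentiable, and let $\|\nabla f(X)\|_F\le\epsilon_1$ and $\nabla^2f(X)\succeq-\epsilon_2I$.
\begin{itemize}
\item Under the sufficient condition of Theorem~\ref{thm:main}, every $M\succeq\eta\Diag(M)$ satisfies
\[
f(X)\le\phi(M)+\tfrac12\bigl(\epsilon_1\|X\|_F+\epsilon_2\tr M\bigr).
\]
\item Suppose that \eqref{eq:normal}, \eqref{eq:local}, and \eqref{eq:gamma} hold with $r\ge\rs$, and that $|\ip{\nabla\phi(\Ms)}F|\le\nu\|F\|_W$ for all $F$. Then $e=\|XX^H-\Ms\|_W$ satisfies
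\[
\mu\gamma e^2\le2r\nu e+r\epsilon_1\|X\|_F+\epsilon_2\rs\bigl(pr+\|X\|_F^2\bigr).
\]
\end{itemize}
\end{proposition}

On a bounded sublevel set where the Hessian is Lipschitz, cubic regularization~\cite{NP} finds such a point in a number of iterations polynomial in $1/\epsilon_1$ and $1/\epsilon_2$. No perturbation of the data is required. With noise, an exact second-order point has error at most $2r\nu/(\mu\gamma)$ in the norm $\|\cdot\|_W$.

\subsection{Related work}

\subsubsection{Rank overparameterization for semidefinite programs}

The guarantee of \cite{BVB} at $r\approx\sqrt{2m}$ has been extended to general programs~\cite{Cif} and to smoothed polynomial time~\cite{CM}. Spurious points exist below this rank~\cite{WW}, and for nongeneric costs they exist far above it~\cite{BBJN,OSV}. Wu~\cite{Wu} recently obtained dimension-free rank bounds for problems of Max-Cut type in terms of rank-width, a parameter that is unbounded on graphs of bounded degree.

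The closest predecessor of Theorem~\ref{thm:main} is the Grothendieck-type inequality of Mei, Misiakiewicz, Montanari and Oliveira~\cite{MMMO}. Under the constraint $\Diag(M)=I$, they show that every local minimum has value at most $v_{\min}+(v_{\max}-v_{\min})/(r-1)$, and they also treat identity blocks on the diagonal. Their proof projects a common random direction onto the tangent space of each row. We instead project away from the whole neighborhood of the row, and then undo the resulting distortion exactly on every edge. This exactness is what admits arbitrary convex objectives and hard constraints. The correction is a power series inversion, in the spirit of Krivine's method and its version for graphs~\cite{BOV}.

\subsubsection{Low-rank matrix recovery}

The analysis of \cite{Zhang} has been extended to the matrix LASSO~\cite{MZ}, and McRae~\cite{McRae1,McRae2} has weakened its upper isometry requirement to cover phase retrieval and rank-one measurements. These results still rest on a lower isometry for the whole error matrix, which deteriorates with $n$ in the cycle example above. Without overparameterization, completion problems on sparse graphs can have exponentially many spurious solutions~\cite{YZLS}. The role of sparsity in the landscape was also studied in \cite{MSL}.

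\subsubsection{Synchronization and network problems}

For synchronization on spheres and Stiefel manifolds, Markdahl, Thunberg and Gon\c{c}alves~\cite{MTG} and McRae and Boumal~\cite{MB} proved that a bounded search rank suffices on every connected graph; see \cite{Ling} for recent progress. These results use a linear cost and exact orthogonality constraints. Our test direction in Section~\ref{sec:local} extends the one in \cite{MB} to unconstrained factors and tall blocks. The new observation is that the resulting change in $XX^H$ is proportional to the local error, so that any locally well-conditioned loss can be handled.

Spurious local minima are known to occur in power system state estimation~\cite{ZLB}. For ptychography, the existing guarantees that we know of concern lifted or spectral algorithms~\cite{IVW}, or local convergence from a good initial point~\cite{BEB}. Section~\ref{sec:app} gives global guarantees for both problems.

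\section{Notations}

The superscript $H$ is the conjugate transpose, and $\ip AB=\operatorname{Re}\tr(A^HB)$. We write $J$ for the all-ones matrix, $\circ$ for the entrywise product, and $\Diag(M)$ for the diagonal part of $M$. A \emph{correlation matrix} is positive semidefinite with unit diagonal. We repeatedly use the Schur product theorem: $A\circ B\succeq0$ whenever $A,B\succeq0$.

For a factor $X$ and a direction $V$, write $S=\nabla\phi(XX^H)$ and $T(V)=XV^H+VX^H$. Then
\begin{equation}\label{eq:deriv}
\nabla f(X)=2SX,\qquad\nabla^2f(X)[V,V]=2\ip S{VV^H}+\nabla^2\phi(XX^H)[T(V),T(V)].
\end{equation}

\section{Proof of the main result}\label{sec:main}

Throughout this section, $\cG$ has maximum degree at most $\Delta$, and $\eta=(\Delta+1)^2/r<1$. Call $V$ a \emph{flex} at $X$ if $T(V)$ vanishes on the diagonal and on the edges of $\cG$. Along a flex, the curvature of a $\cG$-sparse function contributes nothing to \eqref{eq:deriv}. The following lemma says that there are enough flexes to build any comparison matrix. Its proof is deferred to Section~\ref{sec:decomp}.

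\begin{lemma}[Decomposition into flexes]\label{lem:decomp}
For every $n\times r$ matrix $X$, there is a correlation matrix $N$ that vanishes on the edges of $\cG$ and has the following property. For every $M'\succeq0$, the matrix
\begin{equation}\label{eq:hat}
\hat M=(1-\eta)M'+\eta\,M'\circ N
\end{equation}
is a finite sum $\sum_lV_lV_l^H$, in which every $V_l$ is a flex at $X$.
\end{lemma}

To cover Corollary~\ref{cor:sdp} as well, we allow a dense linear term:
\begin{equation}\label{eq:split}
\phi(M)=\ip CM+\psi(M),\qquad\psi\text{ closed, convex, and }\cG\text{-sparse}.
\end{equation}
If $\psi$ is differentiable and $V$ is a flex, then $\psi((X+tV)(X+tV)^H)=\psi(XX^H+t^2VV^H)$. Hence
\begin{equation}\label{eq:expand}
f(X+tV)=f(X)+t\ip{\nabla f(X)}V+t^2\ip S{VV^H}+o(t^2).
\end{equation}

\begin{lemma}[Differentiable case]\label{lem:smooth}
Let $\psi$ in \eqref{eq:split} be differentiable. Suppose that $\|\nabla f(X)\|_F\le\epsilon_1$, and that $2\ip S{VV^H}\ge-\epsilon_2\|V\|_F^2$ for every flex $V$. Then, for every $M'\succeq0$, the matrix $\hat M$ of Lemma~\ref{lem:decomp} satisfies
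\[
f(X)\le\phi(\hat M)+\tfrac12\bigl(\epsilon_1\|X\|_F+\epsilon_2\tr M'\bigr).
\]
\end{lemma}

\begin{proof}
Summing over the flexes $V_l$ gives $\ip S{\hat M}\ge-\frac12\epsilon_2\tr\hat M=-\frac12\epsilon_2\tr M'$. Also $\ip S{XX^H}=\frac12\ip{\nabla f(X)}X\le\frac12\epsilon_1\|X\|_F$. By convexity, $\phi(XX^H)\le\phi(\hat M)+\ip S{XX^H-\hat M}$.
\end{proof}

The error terms do not involve $\psi$. We can therefore pass to the nonsmooth case by the classical penalization argument for multiplier rules~\cite{McShane}, without any bound on the multipliers.

\begin{lemma}[Nonsmooth case]\label{lem:nonsmooth}
Let $\phi$ be as in \eqref{eq:split}, and let $X$ be a local minimum of $f$. For every $M'\succeq0$, there is a correlation matrix $N$, vanishing on the edges of $\cG$, such that \eqref{eq:hat} satisfies $f(X)\le\phi(\hat M)$.
\end{lemma}

\begin{proof}
Let $\psi_\beta(M)=\min_{M''}\{\psi(M'')+\frac\beta2\|M-M''\|_F^2\}$ be the Moreau envelope. It is convex, differentiable, and $\cG$-sparse, and it increases pointwise to $\psi$ as $\beta\to\infty$~\cite[Theorems 1.25 and 2.26]{RW}. Let $\phi_\beta$ and $f_\beta$ be the corresponding objectives. Take a closed ball around $X$ on which $X$ minimizes $f$, and let $X_\beta$ minimize $f_\beta(U)+\|U-X\|_F^4$ over this ball. For $\beta'\le\beta$,
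\[
f_{\beta'}(X_\beta)+\|X_\beta-X\|_F^4\le f_\beta(X_\beta)+\|X_\beta-X\|_F^4\le f_\beta(X)\le f(X).
\]
Let $U$ be a limit point of $X_\beta$. Sending $\beta\to\infty$ and then $\beta'\to\infty$ gives $f(U)+\|U-X\|_F^4\le f(X)$, so $U=X$. Thus $\delta_\beta=\|X_\beta-X\|_F\to0$. Moreover, $\liminf_\beta f_\beta(X_\beta)\ge f_{\beta'}(X)$ for every $\beta'$, so $\liminf_\beta f_\beta(X_\beta)\ge f(X)$.

For large $\beta$, the point $X_\beta$ is interior to the ball. By \eqref{eq:expand}, Lemma~\ref{lem:smooth} applies to $f_\beta$ at $X_\beta$ with $\epsilon_1=4\delta_\beta^3$ and $\epsilon_2=12\delta_\beta^2$. It yields
\[
f_\beta(X_\beta)\le\phi_\beta(\hat M_\beta)+o(1)\le\ip C{\hat M_\beta}+\psi(\hat M_\beta)+o(1),
\]
where $\hat M_\beta$ is given by \eqref{eq:hat} for some $N_\beta$. The diagonal and edge entries of $\hat M_\beta$ do not depend on $\beta$, so neither does $\psi(\hat M_\beta)$. Correlation matrices form a compact set, and we conclude by taking a convergent subsequence of $N_\beta$.
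\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $M\succeq\eta\Diag(M)$, set $M'=(M-\eta\Diag(M))/(1-\eta)\succeq0$. Then $M'$ has the same diagonal as $M$, and
\begin{equation}\label{eq:hat2}
\hat M=M-\eta\Diag(M)+\eta\,M'\circ N.
\end{equation}
This matrix agrees with $M$ on the diagonal and on the edges, so $\phi(\hat M)=\phi(M)$. Lemma~\ref{lem:nonsmooth} proves the claim for local minima. Lemma~\ref{lem:smooth} and \eqref{eq:expand} prove it for second-order points, and also prove the first part of Proposition~\ref{prop:approx}. Necessity is proved by Example~\ref{ex:tree}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sdp}]
Let $\Ms\in\cF$ attain $v_{\min}$, and set $t=\eta/\eta_0<1$. The matrix $M=(1-t)\Ms+tM_0$ lies in $\cF$, and $M\succeq tM_0\succeq\eta\Diag(M)$. By \eqref{eq:hat2},
\[
\hat M=(1-t)\Ms+tM_1,\qquad M_1=\bigl(M_0-\eta_0\Diag(M)\bigr)+\eta_0\,M'\circ N.
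\]
The matrix $M_1$ is positive semidefinite and agrees with $M_0$ on the diagonal and on the edges. So $M_1$ and $\hat M$ lie in $\cF$, and $\ip C{\hat M}\le(1-t)v_{\min}+tv_{\max}$, which is \eqref{eq:sdp}. Apply Lemma~\ref{lem:nonsmooth} with $\psi$ the indicator function of $\{M:\cA(M)\in\mathcal K\}$. For the last claim, apply Lemma~\ref{lem:smooth} with $\psi$ the quadratic penalty.
\end{proof}

\section{Proof of the decomposition into flexes (Lemma~\ref{lem:decomp})}\label{sec:decomp}

Set $k=\Delta+1\ge3$, so that $r>k^2\ge3k$. Let $x_1,\dots,x_n$ be the rows of $X$. For each $i$, choose an orthogonal projector $Q_i$ of rank exactly $k$ such that $x_jQ_i=x_j$ for $j=i$ and for every neighbor $j$ of $i$. Set $P_i=I-Q_i$.

For a vector $v$ of length $n$ and a standard basis row vector $e_l$ of length $r$, let $V_l$ have rows $v_ie_lP_i/\sqrt{r-2k}$. This is a flex, because its $i$th row is orthogonal to $x_i$ and to the rows of all neighbors of $i$. Since $\tr(P_iP_j)=r-2k+\tr(Q_iQ_j)$, we have
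\[
\sum_{l=1}^rV_lV_l^H=(vv^H)\circ K,\qquad K=J+\rho B,\qquad\rho=\frac k{r-2k}<1,\qquad B_{ij}=\frac{\tr(Q_iQ_j)}k.
\]
Here $B$ is a real correlation matrix. By linearity, $(M'\circ Y)\circ K$ is a sum of the required form for every $Y\succeq0$. It therefore suffices to find $Y\succeq0$ such that $Y\circ K=(1-\eta)J+\eta N$.

On the edges, $Y$ must be proportional to the entrywise inverse of $K$. The power series of this inverse alternates in sign, and we repair the signs with a coloring. Color $\cG$ properly with $k$ colors. Let $\Gamma_{ij}=k-1$ if $i$ and $j$ have the same color, and $\Gamma_{ij}=-1$ otherwise. Then $\Gamma\succeq0$, since it is the Gram matrix of vertices of a regular simplex. Using entrywise powers, with $B^{\circ0}=J$, define
\[
Y_0=\sum_{l\text{ even}}\rho^lB^{\circ l}+\Gamma\circ\sum_{l\text{ odd}}\rho^lB^{\circ l}\ \succeq\ J.
\]
The matrix $N_0=Y_0\circ K-J$ has three properties.
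\begin{itemize}
\item It is positive semidefinite, because $N_0=(Y_0-J)\circ K+\rho B$.
\item It vanishes on every edge $ij$, because there $(Y_0)_{ij}=\sum_{l\ge0}(-\rho B_{ij})^l=1/K_{ij}$.
\item Each of its diagonal entries equals
\[
\frac{1+(k-1)\rho}{1-\rho^2}(1+\rho)-1=\frac{k^2}{r-3k}\le\frac{k^2}{r-k^2}=\frac\eta{1-\eta}.
\]
\end{itemize}
Since $I\circ K=(1+\rho)I$, we can add a nonnegative multiple of $I$ to $Y_0$ so that the diagonal entries of $N_0$ become exactly $\eta/(1-\eta)$. Then $Y=(1-\eta)Y_0$ and $N=\frac{1-\eta}\eta N_0$ are as required.\qed

\section{Proof of the guarantee under local conditioning (Theorem~\ref{thm:local})}\label{sec:local}

Fix $X$, and write
\[
d=\rs,\qquad M=XX^H,\qquad E=M-\Ms,\qquad e=\|E\|_W,\qquad e_{ij}=\|E_{ij}\|_F,\qquad e_i=e_{ii}.
\]
Diagonal dominance of $W$ gives
\begin{equation}\label{eq:dom}
\sum_{i,j}W_{ij}e_j^2\le2\sum_jW_{jj}e_j^2\le2e^2.
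\end{equation}

We need a direction $V$ for which $VV^H$ is close to a multiple of $\Ms$ on average, while $T(V)$ is small wherever the error is small. The direction $ZG$, with $G$ random, has the first property but not the second. We correct it in each cell so that it becomes a rotation wherever $X$ fits the data.

\begin{lemma}[Test direction]\label{lem:test}
Assume \eqref{eq:normal}. Let $\vartheta=1$ in the real case and $\vartheta=0$ in the complex case. There is a random direction $V$ such that $\E[VV^H]=(r-2\vartheta)\Ms+dM+F$, where
\[
\|F\|_W\le9de,\qquad\tfrac12\E\|T(V)\|_W^2\le\bigl(4d+12\sqrt{d\bar s}\,\bigr)e^2,\qquad\E\|V\|_F^2\le2d\bigl(pr+\|X\|_F^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $K_j=Z_j^HE_{jj}Z_j$, and let $K_j^+$ be its positive part. Define
\[
D_j=(I+K_j^+)^{-1},\qquad Q_j=D_jZ_j^HX_j,\qquad R_{ij}=X_iQ_j^H-Z_i.
\]
Since $Q_jQ_j^H=D_j(I+K_j)D_j\preceq I$, each $Q_j$ is a contraction. Let $G$ be a $d\times r$ standard Gaussian matrix, real or complex according to the problem, and set
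\[
V_i=Z_iG-X_iG^HQ_i .
\]
The bound on $\E\|V\|_F^2$ follows from $\E\|Z_iG\|_F^2=rd$ and $\E\|X_iG^HQ_i\|_F^2\le d\|X_i\|_F^2$. Expanding $V_iX_j^H+X_iV_j^H$ gives
\begin{equation}\label{eq:T}
T(V)_{ij}=-R_{ij}GX_j^H-X_iG^HR_{ji}^H.
\end{equation}
We have $\E[GG^H]=rI$, $\E[G^HAG]=\tr(A)I$, and $\E[GAG]=\vartheta A^T$ for matrices $A$ of compatible size. These give the stated formula for $\E[VV^H]$, with
\begin{equation}\label{eq:F}
F_{ij}=-\vartheta\bigl(Z_iR_{jj}^H+R_{ii}Z_j^H\bigr)+\tau_{ij}M_{ij},\qquad\tau_{ij}=\tr(Q_iQ_j^H-I).
\end{equation}

\emph{Bounds on $R_{ij}$.} From $M_{ij}Z_j=Z_i+E_{ij}Z_j$, we obtain
\[
R_{ij}=E_{ij}Z_jD_j-Z_i(I-D_j).
\]
Write $k_j=\|K_j^+\|_F\le e_j$. Then $\|I-D_j\|_F\le k_j$, so $\|R_{ij}\|_F\le e_{ij}+k_j$. On the diagonal, $Z_j^HR_{jj}=K_j-K_j^+$, and the remaining component of $R_{jj}$ is $(I-Z_jZ_j^H)E_{jj}Z_jD_j$. Hence $\|R_{jj}\|_F^2\le e_j^2-k_j^2$. By diagonal dominance,
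\begin{equation}\label{eq:R1}
\sum_{i,j}W_{ij}\|R_{ij}\|_F^2\le\sum_jW_{jj}(e_j^2-k_j^2)+2\sum_{i\ne j}W_{ij}(e_{ij}^2+k_j^2)\le2e^2.
\end{equation}

We need a second bound for large errors. Let $\Pi$ project onto the range of $X_iQ_j^H$, which has dimension at most $d$. Since $Q_j$ is a contraction, $\|X_iQ_j^H\|_F^2\le\tr(\Pi M_{ii})\le d+\sqrt d\,e_i$. Substituting $X_iQ_j^H=Z_i+R_{ij}$ and $\|Z_i\|_F^2=d$ yields
\begin{equation}\label{eq:R2}
\|R_{ij}\|_F^2\le\sqrt d\,\bigl(e_i+2\|R_{ij}\|_F\bigr).
\end{equation}

\emph{Bound on $T(V)$.} The block $E_{jj}$ has at most $\bar s$ positive eigenvalues, so $\|X_j\|_F^2=d+\tr E_{jj}\le d+\sqrt{\bar s}\,e_j$. By \eqref{eq:T}, the symmetry of $W$, and \eqref{eq:R2},
\begin{align*}
\tfrac12\E\|T(V)\|_W^2&\le2\sum_{i,j}W_{ij}\|R_{ij}\|_F^2\|X_j\|_F^2\\
&\le2d\sum_{i,j}W_{ij}\|R_{ij}\|_F^2+2\sqrt{d\bar s}\sum_{i,j}W_{ij}\bigl(e_i+2\|R_{ij}\|_F\bigr)e_j.
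\end{align*}
By \eqref{eq:dom}, \eqref{eq:R1}, and the Cauchy--Schwarz inequality, the two sums on the last line are at most $2e^2$ and $6e^2$.

\emph{Bound on $F$.} We have $Q_iQ_j^H-I=D_iZ_i^HE_{ij}Z_jD_j+(D_iD_j-I)$, so $|\tau_{ij}|\le\sqrt d\,(e_{ij}+e_i+e_j)$. Also $|\tau_{ij}|\le2d$, because $Q_i$ and $Q_j$ are contractions. In \eqref{eq:F}, split $M_{ij}=\Ms_{ij}+E_{ij}$, where $\|\Ms_{ij}\|_F=\sqrt d$. Using the first bound on the first part and the second bound on the second part gives
\[
\|F_{ij}\|_F\le2d(e_i+e_j)+3d\,e_{ij}.
\]
By \eqref{eq:dom}, $\|F\|_W\le(4\sqrt2+3)de\le9de$.
\end{proof}

The next lemma propagates the error along paths.

\begin{lemma}[Chaining]\label{lem:chain}
Under \eqref{eq:normal}, any cells $i,j,k$ satisfy $e_{ik}\le2(e_i+e_j+e_k+e_{ij}+e_{jk})$.
\end{lemma}

\begin{proof}
Set $U_a=X_a-Z_aZ_j^HX_j$. For any cells $a,b$, the terms involving $\Ms$ cancel in the expansion
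\[
U_aU_b^H=E_{ab}-E_{aj}Z_jZ_b^H-Z_aZ_j^HE_{jb}+Z_aZ_j^HE_{jj}Z_jZ_b^H.
\]
Thus $\|U_aU_a^H\|_F\le e_a+2e_{aj}+e_j$ and $e_{ik}\le\|U_iU_k^H\|_F+e_{ij}+e_{jk}+e_j$. Combine these with $\|U_iU_k^H\|_F\le\frac12(\|U_iU_i^H\|_F+\|U_kU_k^H\|_F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local} and the second part of Proposition~\ref{prop:approx}]
The growth condition in \eqref{eq:local} gives $\ip SE\ge\mu e^2-\nu e$. Integrating the Hessian bound along the segment from $\Ms$ to $M$ gives $|\ip SF|\le(Le+\nu)\|F\|_W$. In particular, the two conditions force $\kappa\ge1$. Substitute Lemma~\ref{lem:test} into \eqref{eq:deriv}, and use $\Ms=M-E$:
\begin{align*}
-\tfrac12\epsilon_2\E\|V\|_F^2&\le\ip S{\E[VV^H]}+\tfrac L2\E\|T(V)\|_W^2\\
&\le(r+d)|\ip SM|-(r-2\vartheta)(\mu e^2-\nu e)+9de(Le+\nu)+L\bigl(4d+12\sqrt{d\bar s}\,\bigr)e^2.
\end{align*}
Since $2\vartheta\le2\kappa d$, this rearranges to
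\[
\mu\gamma e^2\le(r+9d)\nu e+(r+d)|\ip SM|+\tfrac12\epsilon_2\E\|V\|_F^2.
\]
Condition \eqref{eq:gamma} implies $r>9d$, and $|\ip SM|\le\frac12\epsilon_1\|X\|_F$. This proves the proposition.

If $\nu=\epsilon_1=\epsilon_2=0$, then $e=0$. Lemma~\ref{lem:chain} and the connectivity of $W$ then give $E=0$. Conversely, any $X$ with $XX^H=\Ms$ is a global minimum, by convexity. The two simplified rank conditions follow from $d\le\bar s\le\min\{r,s\}$ and $15+12\sqrt{175}<175$. Necessity is proved by Example~\ref{ex:cells}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:patch}]
Let $A_i\succ0$ agree with $\Ms_{ii}$ on its range, and act on the orthogonal complement as multiplication by one of its nonzero eigenvalues. Replacing $X_i$ by $A_i^{-1/2}X_i$ achieves \eqref{eq:normal}. Suppose that the eigenvalues of the $A_i$ in patch $c$ lie in $[\lambda_c,\tau\lambda_c]$. A matrix $E$ and its rescaled version $\tilde E$ then satisfy
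\[
\lambda_c\|\tilde E_{cc}\|_F\le\|E_{cc}\|_F\le\tau\lambda_c\|\tilde E_{cc}\|_F .
\]
Let $W^c$ be supported on the patch, with off-diagonal entries $1$ and diagonal entries $\ell-1$. It is diagonally dominant, and $\|\tilde E_{cc}\|_F^2\le\|\tilde E\|_{W^c}^2\le(\ell-1)\|\tilde E_{cc}\|_F^2$. Summing over the patches gives \eqref{eq:local} with $W=\sum_c\mu_c\lambda_c^2W^c$, $\mu=1/(\ell-1)$, and $L=\tau^2\kappa_0$.
\end{proof}

\section{Counterexamples that attain the thresholds}\label{sec:counter}

All examples in this section are real. The first has a direction of descent for \eqref{P} that the other rows of $X$ block in every coordinate, as in \cite{BBJN}. We route this blocking through a tree to keep the degree bounded.

\begin{example}[Necessity in Theorem~\ref{thm:main}]\label{ex:tree}
Let $h=\lfloor\Delta/4\rfloor$, and let $p$ be the smallest power of two with $ph\ge r$, so that $ph<2r$. Take a complete binary tree with $p$ leaves and root $o$. Give the edge $vw$ the weight $c_{vw}=(3/2)^l$, where $l$ is the height of its lower endpoint above the leaves. The weights sum to at most $4p$, and their reciprocals sum to at most $3$ along each path from the root to a leaf.

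Assign $h$ rows of $X$ to each node $v$, and let $y_v$ be their sum. Add $r$ further rows $x_1,\dots,x_r$. Attach each $x_j$ to a leaf $\lambda(j)$, with at most $h$ rows attached to each leaf. Define
\[
\phi_0(XX^T)=q-\tfrac1{16}\|y_o\|^2,\qquad q=\sum_{vw}c_{vw}\|y_v-y_w\|^2+\sum_{j=1}^r\ip{y_{\lambda(j)}}{x_j}^2.
\]
This is a convex quadratic function of $XX^T$. It is sparse with respect to a graph of maximum degree at most $4h-1\le\Delta$.

Let $\bar X$ have $x_j=e_j$, and all other rows zero. Near $\bar X$, every vector $y$ satisfies $\frac12\|y\|^2\le\sum_j\ip y{x_j}^2\le2\|y\|^2$. The Cauchy--Schwarz inequality along the path from $o$ to $\lambda(j)$ gives
\[
\ip{y_o}{x_j}^2\le4\Bigl(\ip{y_{\lambda(j)}}{x_j}^2+\sum_{vw}c_{vw}\ip{y_v-y_w}{x_j}^2\Bigr).
\]
Summing over $j$ yields $\|y_o\|^2\le16q$. So $\bar X$ is a local minimum, with value zero.

Now let $M_1$ be block diagonal, equal to $I$ on the rows $x_j$ and to $(1-\eta')J+\eta'I$ on the rows of the tree. Then $M_1\succeq\eta'\Diag(M_1)$. For $\eta'\le\frac12$,
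\[
\phi_0(M_1)\le8ph\eta'-\tfrac1{16}(1-\eta')h^2\le16r\eta'-\tfrac1{32}h^2 .
\]
This is negative when $\eta'<h^2/(512r)$. Since $h\ge\Delta/7$, we may take $\eta'=\min\{\frac12,c\Delta^2/r\}$ for an absolute constant $c$. Finally, set
\[
\phi=\max\{\phi_0-\phi_0(M_1),0\}^3 .
\]
This function is convex, twice differentiable, and sparse, and $M_1$ is a global minimizer. The point $\bar X$ remains a local minimum, now with positive value.

If we instead take $M_1$ equal to $0$ on the rows $x_j$ and to $J$ on the tree, then $\phi_0(M_1)=-h^2/16$. The same construction then has a rank-one global minimizer and a spurious local minimum, with $n<5r$.\qed
\end{example}

The remaining examples use the BFGS secant formula to prescribe the gradient at a chosen point.

\begin{lemma}\label{lem:secant}
Let $E,S$ be symmetric, with $\sigma=\ip SE\ge\frac13\|E\|_W^2>0$ and $\ip SF^2\le\sigma\|F\|_W^2$ for all $F$. Then the quadratic form
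\[
q_0(F)=\|F\|_W^2-\frac{\ip FE_W^2}{\|E\|_W^2}+\frac{\ip SF^2}\sigma
\]
satisfies $\frac17\|F\|_W^2\le q_0(F)\le2\|F\|_W^2$, and the gradient of $\frac12q_0$ at $E$ is $S$.
\end{lemma}

\begin{proof}
The upper bound and the gradient are immediate. For the lower bound, write $F=\alpha E+F'$ with $\ip{F'}E_W=0$, and let $b=\ip S{F'}/\sqrt\sigma$. Then $|b|\le\|F'\|_W$ and $q_0(F)=\|F'\|_W^2+(\alpha\sqrt\sigma+b)^2$. Hence
\[
\|F\|_W^2\le3\alpha^2\sigma+\|F'\|_W^2\le6(\alpha\sqrt\sigma+b)^2+7\|F'\|_W^2\le7q_0(F).\qedhere
\]
\end{proof}

\begin{example}[Necessity in Theorem~\ref{thm:local}]\label{ex:cells}
Write $d=\rs$ and $a=\sqrt{d/s}$. Take $p=2r/s$ cells of size $s$, with $W_{ij}=1$ for $i\ne j$ and $W_{ii}=p$. Let every $Z_i$ be the same $s\times d$ matrix with orthonormal columns. Split the rows of $I_r$ into $r/s$ blocks $I^{(l)}$ of size $s\times r$, and let the cells of $X$ be the matrices $\pm\sqrt a\,I^{(l)}$. Then
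\[
X^TX=2aI,\qquad Z^TZ=pI,\qquad X^TZ=0 .
\]
Set $E=XX^T-ZZ^T$ and $S=-ZZ^T$. We have $\ip SE=\|S\|_F^2=p^2d$ and $\|E\|_F^2=p^2d+2pd$. Also $\|E_{ii}\|_F^2\le2d$, so $\|E\|_W^2\le3p^2d$. Since $\|F\|_F\le\|F\|_W$, Lemma~\ref{lem:secant} applies.

Let $P_X,P_Z$ project onto the ranges of $X,Z$, and define
\[
\phi(M)=\tfrac12q_0(M-\Ms)+\Lambda\|P_Z(M-\Ms)P_X\|_F^2,\qquad\Lambda=\frac p{2a}=\frac r{\sqrt{ds}}\ge1 .
\]
Since $2\|P_ZFP_X\|_F^2\le\|F\|_W^2$, the local condition number is at most $7(2+\Lambda)\le21\Lambda$. As $P_ZEP_X=0$, we have $\nabla\phi(XX^T)=S$, and $SX=0$. Finally, \eqref{eq:deriv} gives
\[
\nabla^2f(X)[V,V]\ge-2p\|P_ZV\|_F^2+2\Lambda\|P_ZVX^T\|_F^2=(4a\Lambda-2p)\|P_ZV\|_F^2=0 .
\]
So $X$ is a spurious second-order point. The choice $s=r$ gives $\kappa\le21\sqrt{r/\rs}$.\qed
\end{example}

\begin{example}[A cell that carries no signal]\label{ex:zero}
Let $r\ge2$, $t=1/(14(r-1))$, and $\omega=t/14$. Take two cells $1,2$ of size one with $Z_1=Z_2=1$, and a cell $0$ of size $r-1$ with $Z_0=0$. Set $W_{01}=W_{02}=1$, $W_{12}=\omega$, and $W_{ii}=2$. Let $X_1=e_1$ and $X_2=-e_1$, and let $X_0$ have rows $\sqrt t\,e_2,\dots,\sqrt t\,e_r$.

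The nonzero blocks of $E=XX^T-ZZ^T$ are $E_{12}=E_{21}=-2$ and $E_{00}=tI$, so $\|E\|_W^2=10\omega$. Let $S=-\omega ZZ^T$. Then $SX=0$, $\ip SE=4\omega$, and $\ip SF^2\le3\omega\|F\|_W^2$. By Lemma~\ref{lem:secant}, the function $\phi(M)=\frac12q_0(M-\Ms)$ satisfies \eqref{eq:local} with $\kappa=14$.

The entries $T(V)_{11}$ and $T(V)_{22}$ control the first coordinate of $V_1+V_2$, and $T(V)_{01}+T(V)_{02}$ is $\sqrt t$ times its remaining coordinates. Thus $\|T(V)\|_W^2\ge t\|V_1+V_2\|^2$, and
\[
\nabla^2f(X)[V,V]\ge(t/7-2\omega)\|V_1+V_2\|^2=0 .
\]
Hence $X$ is a spurious second-order point, with $\rs=1$, $\kappa=14$, and $r$ arbitrarily large.\qed
\end{example}

\section{Applications}\label{sec:app}

\paragraph{Lov\'asz theta function.}
The Lov\'asz number of $\cG$ is the maximum of $\ip JM$ over all $M\succeq0$ with unit trace that vanish on the edges. Apply Lemma~\ref{lem:nonsmooth} with $M'$ an optimal solution. The matrix $\hat M$ is feasible, and $\ip J{M'\circ N}\ge0$. So every local maximum of the factored problem attains at least a fraction $1-(\Delta+1)^2/r$ of the Lov\'asz number.

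\paragraph{Power system state estimation.}
Let $z\in\C^n$ be the bus voltages of a connected grid with series admittances $Y_{ij}$, and let $\Ms=zz^H$. We measure each $|z_i|^2$, and the complex power flow $\overline{Y_{ij}}(\Ms_{ii}-\Ms_{ij})$ at one end of each line. With exact data and $E=M-\Ms$, weighted least squares minimizes
\[
\phi(M)=\sum_i\alpha_iE_{ii}^2+\sum_{\text{lines }ij}\omega_{ij}|E_{ii}-E_{ij}|^2,
\]
where $\omega_{ij}>0$ absorbs $|Y_{ij}|^2$.

\begin{corollary}
Choose the weights so that $\alpha_i\ge\sum_j\omega_{ij}$, where the sum is over the lines at bus $i$. Suppose that the values $|z_i|^2$ are nonzero and differ by a factor of at most $\tau$ across each line. If $r>297\tau^2$, then every second-order point satisfies $XX^H=zz^H$, on every grid.
\end{corollary}

\begin{proof}
Use cells of size one. Give each line a patch with loss $\omega_{ij}(E_{ii}^2+E_{jj}^2+|E_{ii}-E_{ij}|^2)$, and give any leftover diagonal weight its own patch. Relative to the Frobenius norm, the form in parentheses has eigenvalues $1$, $\frac12$, and $(5\pm\sqrt{17})/4$, so $\kappa_0\le11$. Apply Corollary~\ref{cor:patch} with $\ell=2$ and $s=\rs=1$.
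\end{proof}

\paragraph{Ptychography.}
Let $z$ be a complex image on the periodic grid $(\mathbb Z/N\mathbb Z)^D$. Let $w$ be a window supported on $\{0,\dots,\delta-1\}^D$, with $N\ge2\delta-1$. For each shift $t$ and each $\xi\in\{0,\dots,2\delta-2\}^D$, we measure
\[
\cA(zz^H)_{t,\xi}=\Bigl|\sum_uw(u)\,z_{t+u}\,e^{-2\pi\mathrm i\,\xi\cdot u/(2\delta-1)}\Bigr|^2 .
\]
Define $a_h(\theta)=\sum_uw(u+h)\overline{w(u)}e^{\mathrm i\theta\cdot u}$.

\begin{corollary}
Suppose that $a_h$ has no zero on $\R^D$ when $h=0$ and when $h$ is a coordinate vector. For each $\tau\ge1$, there is a rank $r_0$, depending only on $w$ and $\tau$, with the following property. For every $N$, every image with $1\le|z_x|\le\tau$, and every $r\ge r_0$, all second-order points of $\|\cA(XX^H-zz^H)\|^2$ satisfy $XX^H=zz^H$.
\end{corollary}

\begin{proof}
By Parseval's identity in $\xi$,
\[
\|\cA(E)\|^2=(2\delta-1)^D\sum_{\|h\|_\infty<\delta}\ \sum_t\Bigl|\sum_uw(u+h)\overline{w(u)}\,E_{t+u+h,\,t+u}\Bigr|^2 .
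\]
By Parseval's identity in $t$, the sum over $t$ lies between $\min|a_h|^2$ and $\max|a_h|^2$ times $\sum_x|E_{x+h,x}|^2$.

Use cells of size one, and rescale the rows by $|z_x|$. This changes each entry of $E$ by a factor of at most $\tau^2$. Let $W_{xx}=(2\delta-1)^D$, and let $W_{xy}=1$ for distinct $x,y$ at periodic $\ell_\infty$ distance less than $\delta$. The upper bound in \eqref{eq:local} follows at once.

For the lower bound, the hypothesis shows that $\|\cA(E)\|^2$ controls the diagonal and nearest-neighbor entries of $E$. When $E=M-\Ms$ with $M\succeq0$, Lemma~\ref{lem:chain} bounds every other entry in the support of $W$ by such entries along a shortest lattice path, of length at most $D\delta$. The number of these paths that use a given entry is bounded in terms of $D$ and $\delta$. So $\kappa$ depends only on $w$ and $\tau$, and Theorem~\ref{thm:local} applies.
\end{proof}

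The hypothesis holds for the exponential window $w(u)=\rho^{u_1+\dots+u_D}$ with $0<\rho<1$ and $\delta\ge2$, because each $a_h$ is then a product of geometric sums whose ratio has modulus $\rho^2$. For a fixed window, the numbers of measurements and of variables are both linear in the number of pixels.

\end{document}
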